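\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\wick}{\diamond}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\1}{\mathbf{1}}

\title{A Short Construction of the Feynman Integrand for Electrons in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Grothaus, Riemann and Suryawan \cite{GRS14} showed that the Feynman integrand of an electron in a one-dimensional, delta-correlated random medium is a regular white noise distribution when the end points coincide. They also expressed it as a Wick product. We give a short proof of their theorem, with the same definition of the integrand. The product with Donsker's delta function is computed by completing a square, without projection operators on white noise functionals. The self-intersection local times are obtained as increasing limits, without a Cauchy criterion or case distinctions.
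\end{abstract}

\section{Introduction}

The physical model goes back to Edwards and Gulyaev \cite{EG64}, see also \cite{Sam74}. An electron moves among many weak scatterers, and its propagator is averaged over their positions. In the limit of high density the average is a path integral in which the path interacts with itself through the correlation function of the medium. When the correlation length shrinks to zero, this function becomes $k\de$ with a constant $k>0$. Complex scaling in the sense of Cameron \cite{Cam60} and Doss \cite{Doss80} replaces the path by $x_0+\sqrt{i}B_t$, where $B$ is a Brownian motion. In the normalization of \cite{GRS14} the result is the Feynman-Kac-Cameron-Doss integrand
\begin{equation}\label{integrand}
\exp\left(\frac1i\int_0^T\left(-\frac{ik}{2\hbar}\int_0^T\de\big(\sqrt{i}(B_t-B_s)\big)\,ds\right)dt\right)\cdot\de_{x_T}\big(x_0+\sqrt{i}B_T\big).
\end{equation}
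The first factor contains a self-intersection local time and the second is a distribution. Hence the product has to be constructed.

White noise analysis treats such integrands as distributions whose generalized expectation is the propagator, an approach due to Streit and Hida \cite{SH84}. For $x_0=x_T\in\R$, the main theorem of \cite{GRS14} realizes \eqref{integrand} in the Potthoff--Timpel space $\cG'$. Its proof has two substantial parts. The first starts from Westerkamp's projection operator on the test function space $\cG$ \cite{Wes95} and from the Wick formula on $\cG$ of Grothaus, Streit and Vogel \cite{GSV12,Vog10}, and extends both to certain $L^p$-functions. The second constructs the local time by a Cauchy criterion, following ideas of Hu and Nualart \cite{HN05}. This leads to an integral over four times, which is estimated separately in three regions. The operator method was later developed for polynomial potentials in \cite{GR15}. We are not aware of another proof of the theorem.

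We replace both parts by direct arguments. The Wick formula is needed only for polynomials, and there it follows from one identity between exponentials. It extends by continuity because the increments of the bridge have a bounded density with respect to those of Brownian motion. The regularized local times increase along every path, so their convergence is automatic. Their second moment is bounded by a single integral over three times. No result of \cite{GRS14}, \cite{Wes95}, \cite{GSV12} or \cite{Vog10} is used.

The theorem, the approximation scheme defining \eqref{integrand} and the final passage to the limit are due to \cite{GRS14}. Our Theorem~\ref{wickthm} is the case of their refined Wick formula that the scheme requires, and the density bound in its proof is an explicit version of their comparison of Gaussian measures. Testing on exponentials is a standard device, and the density of the bridge is classical. The Fourier representation behind the monotonicity comes from Berman's approach to local times \cite{Ber69}, see also \cite{GH80}. Our contribution is to show that these elementary tools suffice.

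Section~2 fixes the setting and proves the Wick formula. Section~3 treats the local times. In Section~4 we state the definition of \eqref{integrand} and obtain the main result, Theorem~\ref{main}.

\section{White Noise Analysis}

The first two subsections contain only standard material. General references are \cite{HKPS93,Kuo96}.

\subsection{Brownian Motion and Brownian Bridge}

Let $\mu$ be the standard Gaussian measure on $\mathcal{S}'(\R)$, with expectation $\E$. We write $|\cdot|$ for the norm of $L^2(\R^n;\C)$ and $\la\cdot,\cdot\ra$ for the bilinear pairing. The random variables $\la\cdot,h\ra$, $h\in L^2(\R)$, are jointly Gaussian and centered, with covariance $\la h,h'\ra$. Fix $0<T<\infty$ and $x_0\in\R$. Let $B$ be a continuous version of $B_t=\la\cdot,\1_{[0,t)}\ra$, and let
\[ X_t:=x_0+B_t-\frac tT B_T,\qquad 0\le t\le T, \]
be the associated Brownian bridge. We put
\[ \eta:=\1_{[0,T)},\qquad h^\perp:=h-\frac{\la h,\eta\ra}{T}\,\eta,\qquad p_\ep(x):=\frac{1}{\sqrt{2\pi\ep}}\,e^{-x^2/2\ep}. \]
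For $h=\1_{[s,t)}$ with $0\le s<t\le T$ we have $\la\cdot,h\ra=B_t-B_s$ and $\la\cdot,h^\perp\ra=X_t-X_s$. Since $\la h^\perp,\eta\ra=0$, the increments of $X$ are independent of $B_T$.

\subsection{Regular Distributions}

For $\vi\in L^2(\mu)$ with chaos decomposition $\vi=\sum_n\la{:}\,\cdot^{\otimes n}{:},\vi^{(n)}\ra$ let
\[ \|\vi\|_q^2:=\sum_{n=0}^\infty n!\,2^{qn}|\vi^{(n)}|^2,\qquad q\in\N_0. \]
The space $\cG$ consists of those $\vi$ for which all these norms are finite, and they define its topology. Its dual $\cG'$ carries the inductive limit topology, and $\lla\cdot,\cdot\rra$ denotes the dual pairing. We use the following basic facts, see \cite{PT95} or the summary in \cite[Section~3.2]{GR15}.

\begin{enumerate}
\item[(a)] Pointwise multiplication is continuous from $\cG\times\cG$ to $\cG$. For $\Theta\in\cG'$ and $\vi\in\cG$, the product $\Theta\cdot\vi\in\cG'$ is defined by $\lla\Theta\cdot\vi,\psi\rra=\lla\Theta,\vi\psi\rra$, $\psi\in\cG$.
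\item[(b)] For $\zeta\in L^2(\R;\C)$ the Wick exponential
\[ e_\zeta:=\exp\Big(\la\cdot,\zeta\ra-\tfrac12\la\zeta,\zeta\ra\Big)=\sum_{n=0}^\infty\frac1{n!}\la{:}\,\cdot^{\otimes n}{:},\zeta^{\otimes n}\ra \]
lies in $\cG$. Every $\Theta\in\cG'$ is determined by its $S$-transform $S\Theta(\zeta):=\lla\Theta,e_\zeta\rra$. Its generalized expectation is $S\Theta(0)$.
\item[(c)] The Wick product on $\cG'$ is defined by $S(\Theta\wick\Xi)=S\Theta\cdot S\Xi$. It is commutative and continuous in each factor. For $1<p<\infty$ the inclusions $\cG\subset L^p(\mu)\subset\cG'$ are continuous.
\item[(d)] Donsker's delta function $\de(B_T)$ is the element of $\cG'$ with
\[ S\de(B_T)(\zeta)=(2\pi T)^{-1/2}\exp\big(-\la\zeta,\eta\ra^2/2T\big). \]
Its complex scaling \cite{LLSW94} is given by $\de(cB_T)=c^{-1}\de(B_T)$ for $\operatorname{Re}c>0$.
\end{enumerate}

\subsection{Multiplication by Donsker's Delta Function}

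Fix times $0\le r_0<\dots<r_m\le T$. For $Y=B$ or $Y=X$ we write
\[ \Delta Y:=(Y_{r_1}-Y_{r_0},\dots,Y_{r_m}-Y_{r_{m-1}}). \]
If $P$ is a polynomial on $\R^m$, then $\de(B_T)\cdot P(\Delta B)$ is defined by (a).

\begin{thm}[Wick Formula]\label{wickthm}
Suppose that $\tau:=T-(r_m-r_0)>0$, and let $1<p<\infty$. The map $P(\Delta B)\mapsto\de(B_T)\cdot P(\Delta B)\in\cG'$ has a unique continuous extension to the subspace of $L^p(\mu)$ formed by the functions $f(\Delta B)$. The extension is
\begin{equation}\label{wickformula}
\de(B_T)\cdot f(\Delta B)=\de(B_T)\wick f(\Delta X).
\end{equation}
\end{thm}

\begin{proof}
Let $h\in L^2(\R)$ and $\zeta\in L^2(\R;\C)$, and put $Q(h):=\frac12\la h,h\ra+\la h,\zeta\ra$. Then $e^{\la\cdot,h\ra}e_\zeta=e^{Q(h)}e_{\zeta+h}$, and in particular $S(e^{\la\cdot,h\ra})(\zeta)=e^{Q(h)}$. Expanding the squares gives
\[ Q(h)-\frac{\la\zeta+h,\eta\ra^2}{2T}=Q(h^\perp)-\frac{\la\zeta,\eta\ra^2}{2T}. \]
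Hence, by (a) and (d),
\[ S\big(\de(B_T)\cdot e^{\la\cdot,h\ra}\big)(\zeta)=e^{Q(h)}\,S\de(B_T)(\zeta+h)=e^{Q(h^\perp)}\,S\de(B_T)(\zeta). \]
By (b) and (c) this says that
\begin{equation}\label{exponentials}
\de(B_T)\cdot e^{\la\cdot,h\ra}=\de(B_T)\wick e^{\la\cdot,h^\perp\ra}.
\end{equation}
For $\lambda\in\R$, the $n$-th term of the series for $e_{\lambda h}$ in (b) has $\|\cdot\|_q$-norm $(2^{q/2}|\lambda h|)^n/\sqrt{n!}$. So the expansion of $e^{\lambda\la\cdot,h\ra}=e^{\lambda^2|h|^2/2}e_{\lambda h}$ in powers of $\lambda$ converges in $\cG$, and the same holds for $h^\perp$. We may therefore replace $h$ by $\lambda h$ in \eqref{exponentials}, pair with a test function and compare coefficients. This yields
\[ \de(B_T)\cdot\la\cdot,h\ra^n=\de(B_T)\wick\la\cdot,h^\perp\ra^n,\qquad n\in\N_0. \]
Choosing $h=\sum_ju_j\1_{[r_{j-1},r_j)}$ with $u\in\R^m$, we get \eqref{wickformula} for $f(x)=(u\cdot x)^n$. These functions span the polynomials, so \eqref{wickformula} holds for every polynomial.

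It remains to show that the right-hand side of \eqref{wickformula} depends continuously on $f(\Delta B)\in L^p(\mu)$. Let $\rho$ be the density of $\Delta B$. The variable $B_T-(B_{r_m}-B_{r_0})$ has variance $\tau$ and is independent of $\Delta B$. Thus $(\Delta B,B_T)$ has the Gaussian density $\rho(x)\,p_\tau(y-\sum_jx_j)$. The pair $(\Delta X,B_T)$ is its image under a linear map of determinant one that fixes the hyperplane $y=0$ pointwise, so the two densities agree on that hyperplane. Since $\Delta X$ and $B_T$ are independent, the density of $\Delta X$ is
\[ \rho(x)\,\frac{p_\tau(\sum_jx_j)}{p_T(0)}\le\sqrt{T/\tau}\;\rho(x). \]
Consequently $\E|f(\Delta X)|^p\le\sqrt{T/\tau}\;\E|f(\Delta B)|^p$, and (c) gives the required continuity. The extension is unique because polynomials are dense in $L^p(\R^m,\rho\,dx)$.
\end{proof}

\section{Self-intersection Local Times}

We treat $Y=B$ and $Y=X$ together. For $\ep>0$ let
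\[ \cI_\ep(Y):=\int_0^T\int_0^Tp_\ep(Y_t-Y_s)\,ds\,dt\ge0. \]

\begin{thm}\label{silt}
As $\ep\downarrow0$, $\cI_\ep(Y)$ increases along every path. Its limit
\[ \cI(Y)=:\int_0^T\int_0^T\de(Y_t-Y_s)\,ds\,dt \]
belongs to $L^2(\mu)$, and the convergence also holds in $L^2(\mu)$.
\end{thm}

\begin{proof}
Inserting $p_\ep(x)=\frac1{2\pi}\int_\R e^{iux-\ep u^2/2}\,du$ we find
\[ \cI_\ep(Y)=\frac1{2\pi}\int_\R e^{-\ep u^2/2}\left|\int_0^Te^{iuY_t}\,dt\right|^2du, \]
which increases as $\ep$ decreases. By monotone and dominated convergence, the other assertions follow once $\E\,\cI_\ep(Y)^2$ is bounded in $\ep$.

The Cauchy--Schwarz inequality in the outer integral gives
\[ \E\,\cI_\ep(Y)^2\le T\int_{[0,T]^3}\E\big[p_\ep(Y_s-Y_r)\,p_\ep(Y_t-Y_r)\big]\,dr\,ds\,dt. \]
Arrange $r,s,t$ in increasing order and call the two gaps $a$ and $b$. The covariance matrix of the two consecutive increments has determinant $ab$ if $Y=B$, and
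\[ \Big(a-\frac{a^2}T\Big)\Big(b-\frac{b^2}T\Big)-\frac{a^2b^2}{T^2}=\frac{ab\,(T-a-b)}T\le ab \]
if $Y=X$. The vector $(Y_s-Y_r,Y_t-Y_r)$ is the image of these increments under a linear map of determinant $\pm1$. Its density is therefore at most $\frac1{2\pi}\big(ab(T-a-b)/T\big)^{-1/2}$. The expectation above obeys the same bound, because $\int p_\ep=1$. There are six orderings, and the smallest time ranges over an interval of length $T-a-b$. Hence
\[ \E\,\cI_\ep(Y)^2\le\frac{3T}{\pi}\iint_{\substack{a,b>0\\ a+b<T}}\sqrt{\frac{T(T-a-b)}{ab}}\,da\,db\le\frac{3T^2}{\pi}\left(\int_0^T\frac{da}{\sqrt a}\right)^2=\frac{12T^3}{\pi}.\qedhere \]
\end{proof}

Since $|e^{zx}|\le1$ for $x\ge0$ and $\operatorname{Re}z\le0$, bounded convergence gives the following.

\begin{cor}\label{expsilt}
If $\operatorname{Re}z\le0$, then $e^{z\cI_\ep(Y)}\to e^{z\cI(Y)}$ in $L^2(\mu)$ as $\ep\downarrow0$.
\end{cor}

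\section{Feynman Integrand with Dirac Delta Correlation}

From now on $x_T=x_0$. Let $\sqrt i=e^{i\pi/4}$ and $z:=-\frac{k}{2\hbar}\,i^{-1/2}$, so that $\operatorname{Re}z<0$. We first recall the meaning given to \eqref{integrand} in \cite[Section~4]{GRS14}.

By (d), the second factor is
\[ \de_{x_T}\big(x_0+\sqrt iB_T\big)=\frac1{\sqrt i}\,\de(B_T). \]
In the first factor, $\de$ is approximated by the free Schr\"odinger kernel $q_\ep(x)=(2\pi i\ep)^{-1/2}e^{-x^2/(2i\ep)}$. As $q_\ep(\sqrt i\,x)=i^{-1/2}p_\ep(x)$, this turns the factor into $e^{z\cI_\ep(B)}$. The first factor is thus defined as the limit $e^{z\cI(B)}\in L^2(\mu)$ from Corollary~\ref{expsilt}.

To form the product, one also replaces $\cI_\ep(Y)$ by Riemann sums
\[ \cI_{\ep,n}(Y):=\Big(\frac Tn\Big)^2\sum_{j,l=1}^np_\ep(Y_{t_j}-Y_{s_l}). \]
The nodes $t_j,s_l\in[0,T]$ depend on $n$, a typical choice being $t_j=s_j=jT/n$. We allow any nodes for which such sums converge to the double integral for every continuous integrand, and which do not include both $0$ and $T$ for the same $n$. The last condition is exactly the hypothesis under which \cite[Theorem~11 and Remark~12]{GRS14} defines the product below.

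\begin{defi}[\cite{GRS14}]\label{product}
The integrand \eqref{integrand} is the iterated limit in $\cG'$
\[ \lim_{\ep\downarrow0}\ \lim_{n\to\infty}\ \frac1{\sqrt i}\,\de(B_T)\cdot e^{z\cI_{\ep,n}(B)}. \]
Here the product is the $L^2(\mu)$-continuous extension of the product with polynomials in the increments $B_{t_j}-B_{s_l}$.
\end{defi}

We now show that these limits exist and compute them. Let $r_0<\dots<r_m$ be the distinct nodes, so that $r_m-r_0<T$. The increments $B_{t_j}-B_{s_l}$ span the same linear space as the components of $\Delta B$. Moreover, there is one bounded continuous function $f$ with $e^{z\cI_{\ep,n}(Y)}=f(\Delta Y)$ for both $Y=B$ and $Y=X$. By Theorem~\ref{wickthm} the product in Definition~\ref{product} exists, and
\[ \de(B_T)\cdot e^{z\cI_{\ep,n}(B)}=\de(B_T)\wick e^{z\cI_{\ep,n}(X)}. \]
The paths of $X$ are continuous and $|e^{z\cI_{\ep,n}(X)}|\le1$. So bounded convergence and Corollary~\ref{expsilt} give, in $L^2(\mu)$,
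\[ e^{z\cI_{\ep,n}(X)}\ \xrightarrow{\ n\to\infty\ }\ e^{z\cI_\ep(X)}\ \xrightarrow{\ \ep\downarrow0\ }\ e^{z\cI(X)}. \]
By (c), Wick multiplication by $\de(B_T)$ is continuous from $L^2(\mu)$ to $\cG'$. Both limits in Definition~\ref{product} therefore exist, and the result is $i^{-1/2}\de(B_T)\wick e^{z\cI(X)}$. This proves the main theorem of \cite{GRS14}.

\begin{thm}\label{main}
Let $B$ be a one-dimensional standard Brownian motion, let $x_0=x_T\in\R$, and let $X_t=x_0+B_t-\frac tTB_T$. The Feynman-Kac-Cameron-Doss integrand \eqref{integrand} exists as an element of $\cG'$ and does not depend on the choice of nodes. It satisfies
\begin{align*}
&\exp\left(\frac1i\int_0^T\left(-\frac{ik}{2\hbar}\int_0^T\de\big(\sqrt{i}(B_t-B_s)\big)\,ds\right)dt\right)\cdot\de_{x_T}\big(x_0+\sqrt{i}B_T\big)\\
&\qquad=\exp\left(-\frac{k}{2\hbar}\,i^{-1/2}\int_0^T\int_0^T\de(X_t-X_s)\,ds\,dt\right)\wick\frac1{\sqrt i}\,\de(B_T).
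\end{align*}
\end{thm}

Evaluating the $S$-transform at $0$ gives the propagator with equal end points,
\begin{equation}\label{propagator}
K_\de(x_0,T;x_0,0)=\frac1{\sqrt{2\pi iT}}\ \E\exp\left(-\frac{k}{2\hbar}\,i^{-1/2}\int_0^T\int_0^T\de(X_t-X_s)\,ds\,dt\right).
\end{equation}

\section{Conclusion}

The integrand, and with it formula \eqref{propagator} for the quantity that enters the density of states \cite{EG64,Sam74}, rests on the identity \eqref{exponentials}, the density of the bridge and the monotonicity of $\cI_\ep$. The moment bound of Section~3 serves only to identify $\cI(X)$ as a square-integrable random variable. Since $\operatorname{Re}z<0$, monotonicity alone already makes $e^{z\cI_\ep(X)}$ converge.

As in \cite{GRS14}, the end points have to coincide. For $x_0\ne x_T$ the scaled bridge acquires a complex drift, and the positivity of the regularized local time, on which both proofs depend, is lost.

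\begin{thebibliography}{HKPS93}

\bibitem[Ber69]{Ber69} S.~M. Berman. Local times and sample function properties of stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 137 (1969), 277--299.

\bibitem[Cam60]{Cam60} R.~H. Cameron. A family of integrals serving to connect the Wiener and Feynman integrals. \emph{J. Math. and Phys.} 39 (1960), 126--140.

\bibitem[Dos80]{Doss80} H.~Doss. Sur une r\'esolution stochastique de l'\'equation de Schr\"odinger \`a coefficients analytiques. \emph{Comm. Math. Phys.} 73 (1980), 247--264.

\bibitem[EG64]{EG64} S.~F. Edwards and Y.~B. Gulyaev. The density of states of a highly impure semiconductor. \emph{Proc. Phys. Soc.} 83 (1964), 495--496.

\bibitem[GH80]{GH80} D.~Geman and J.~Horowitz. Occupation densities. \emph{Ann. Probab.} 8 (1980), 1--67.

\bibitem[GR15]{GR15} M.~Grothaus and F.~Riemann. A fundamental solution to the Schr\"odinger equation with Doss potentials and its smoothness. arXiv:1503.05058, 2015.

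\bibitem[GRS14]{GRS14} M.~Grothaus, F.~Riemann and H.~P. Suryawan. A white noise approach to the Feynman integrand for electrons in random media. \emph{J. Math. Phys.} 55 (2014), no.~1, doi:10.1063/1.4862744. Numbering as in arXiv:1307.1383.

\bibitem[GSV12]{GSV12} M.~Grothaus, L.~Streit and A.~Vogel. The complex scaled Feynman--Kac formula for singular initial distributions. \emph{Stochastics} 84 (2012), 347--366.

\bibitem[HKPS93]{HKPS93} T.~Hida, H.-H. Kuo, J.~Potthoff and L.~Streit. \emph{White Noise: An Infinite Dimensional Calculus}. Kluwer, Dordrecht, 1993.

\bibitem[HN05]{HN05} Y.~Hu and D.~Nualart. Renormalized self-intersection local time for fractional Brownian motion. \emph{Ann. Probab.} 33 (2005), 948--983.

\bibitem[Kuo96]{Kuo96} H.-H. Kuo. \emph{White Noise Distribution Theory}. CRC Press, Boca Raton, 1996.

\bibitem[LLSW94]{LLSW94} A.~Lascheck, P.~Leukert, L.~Streit and W.~Westerkamp. More about Donsker's delta function. \emph{Soochow J. Math.} 20 (1994), 401--418. arXiv:math-ph/0303011.

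\bibitem[PT95]{PT95} J.~Potthoff and M.~Timpel. On a dual pair of spaces of smooth and generalized random variables. \emph{Potential Anal.} 4 (1995), 637--654.

\bibitem[Sam74]{Sam74} V.~Samathiyakanit. Path-integral theory of a model disordered system. \emph{J. Phys. C} 7 (1974), 2849--2876.

\bibitem[SH84]{SH84} L.~Streit and T.~Hida. Generalized Brownian functionals and the Feynman integral. \emph{Stochastic Process. Appl.} 16 (1984), 55--69.

\bibitem[Vog10]{Vog10} A.~Vogel. \emph{A New Wick Formula for Products of White Noise Distributions and Application to Feynman Path Integrands}. PhD thesis, University of Kaiserslautern, 2010.

\bibitem[Wes95]{Wes95} W.~Westerkamp. \emph{Recent Results in Infinite Dimensional Analysis and Applications to Feynman Integrals}. PhD thesis, University of Bielefeld, 1995. arXiv:math-ph/0302066.

\end{thebibliography}

\end{document}
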